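\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\m{\mathfrak m}
\def\g{\mathfrak g}
\def\V{\mathfrak V}
\def\e{\mathbf e}
\def\can{\mathrm{can}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Cyclic symmetry over the rational numbers]{Cyclic symmetry over the rational numbers\\ in Lagrangian Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the unital cyclic filtered $A_\infty$ algebra which Fukaya associated to a relatively spin Lagrangian submanifold is defined over $\Q$, and that its rational form is unique. The associated rigid analytic family is defined over the rational Novikov field. The coefficient ring is optimal: over a commutative ring not containing $\Q$, a Lagrangian surface of genus at least two has no cyclic minimal model. We also prove that Fukaya's disc counting invariant of a rational homology sphere in a Calabi--Yau $3$-fold is rational.
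\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the coefficient rings over which the $A_\infty$ algebra of every Lagrangian submanifold can be made cyclically symmetric. Let $(M,\omega)$ be a symplectic manifold, compact or convex at infinity, and let $L\subset M$ be a closed connected relatively spin Lagrangian submanifold of dimension $n$. For a commutative ring $R$ we write $\Lambda^R_{0,nov}$ for the universal Novikov ring of sums $\sum a_iT^{\lambda_i}e^{n_i}$, with $a_i\in R$, $n_i\in\Z$ and $0\le\lambda_i\to\infty$.

Fukaya \cite[Theorem 1.1]{F1} constructed a unital cyclic filtered $A_\infty$ structure on $H(L;\Lambda^\R_{0,nov})$. He left open whether $\R$ can be replaced by $\Q$ \cite[Remark 1.1 (1)]{F1}. We show that it can, with no further assumption on $M$ or $L$.

\begin{thm}\label{main1}
$H(L;\Lambda^\Q_{0,nov})$ carries a unital cyclic filtered $A_\infty$ structure with the following properties.
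\begin{enumerate}
\item It satisfies the divisor axiom.
\item Over $\R$ it is isomorphic to the structure of \cite[Theorem 1.1]{F1}.
\item Its energy zero part is a minimal model of the cochain algebra $C^*(L;\Q)$.
\end{enumerate}
Up to isomorphism over $\Q$, this structure is independent of all choices and is determined by $(2)$.
\end{thm}

The terminology is as follows. The operators are sums
\[
\m_k=\sum_\beta T^{\omega(\beta)}e^{\mu(\beta)/2}\m_{k,\beta},\qquad \m_{k,\beta}:H(L;\Q)[1]^{\otimes k}\to H(L;\Q)[1],
\]
where $\beta\in H_2(M,L;\Z)$, $\mu$ is the Maslov index, and $\m_{k,\beta}$ has degree $1-\mu(\beta)$. The energy zero part is $\{\m_{k,0}\}$. Put $\deg'=\deg-1$ and $\langle x,y\rangle=(-1)^{\deg x\deg y+\deg x}\int_Lx\wedge y$. The structure is \emph{cyclic} if
\begin{equation}\label{cyc}
\langle\m_{k,\beta}(x_1,\dots,x_k),x_0\rangle=(-1)^{*}\langle\m_{k,\beta}(x_0,\dots,x_{k-1}),x_k\rangle,
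\end{equation}
where $*=\deg'x_0\,(\deg'x_1+\dots+\deg'x_k)$. It is \emph{unital} if $\e=1\in H^0(L)$ satisfies $\m_{2,0}(\e,x)=(-1)^{\deg x}\m_{2,0}(x,\e)=x$ and every other $\m_{k,\beta}$ vanishes when one input is $\e$. The \emph{divisor axiom} is the identity
\begin{equation}\label{div}
\sum_{i=0}^k\m_{k+1,\beta}(x_1,\dots,x_i,b,x_{i+1},\dots,x_k)=(\partial\beta\cap b)\,\m_{k,\beta}(x_1,\dots,x_k)
\end{equation}
for $b\in H^1(L)$. By an \emph{isomorphism} we mean a unital cyclic gapped filtered $A_\infty$ homomorphism $\{\mathfrak f_{k,\beta}\}$, in the sense of \cite[Section 8]{F1}, such that $\mathfrak f_{1,0}$ is the identity.

\begin{rem}
\begin{enumerate}
\item Without cyclic symmetry, an $A_\infty$ structure over $\Q$ was constructed in \cite{FOOO1}. See \cite{FOOO2,Ra} for integral versions. The cyclic constructions of \cite{ST,HH,AFOOO}, like that of \cite{F1}, use differential forms and have coefficients in $\R$ or $\mathbb C$.
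\item The closest earlier work is that of Haney \cite{Ha}. Under regularity hypotheses, which hold for monotone $L$, he constructs a homotopy version of the cyclic pairing on the pearly complex over any field of characteristic zero. Such pairings can be made strict by the results of \cite{KS,CL}. He records the existence of a strictly cyclic structure in general, over fields not containing $\R$, as unknown.
\item We do not identify our algebra with the singular chain algebra of \cite{FOOO1}. Proposition \ref{uniq} reduces such an identification to the corresponding one over $\R$. We do not treat bulk deformations or several Lagrangian submanifolds.
\end{enumerate}
\end{rem}

One would like to have Theorem \ref{main1} over $\Z$. This is impossible, and the obstruction lies in the energy zero part.

\begin{thm}\label{main2}
Let $\Bbbk$ be a field of characteristic $p>0$ and $L$ a closed oriented surface of genus $g\ge2$. No minimal model of $C^*(L;\Bbbk)$, strictly unital or not, satisfies \eqref{cyc} for a nondegenerate pairing of degree $2$.
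\end{thm}

\begin{crl}\label{rings}
Let $R$ be a nonzero commutative ring. If $\Q\subset R$, then the structure of Theorem \ref{main1} is defined over $R$ for every $(M,L)$. Otherwise, for any orientable Lagrangian surface $L$ of genus at least two, $H(L;\Lambda^R_{0,nov})$ has no cyclic filtered $A_\infty$ structure whose energy zero part is a minimal model of $C^*(L;R)$.
\end{crl}

\begin{rem}
A strictly unital cyclic minimal model of a surface has $\m_k=0$ for $k\ge3$. So for $\Bbbk=\mathbb F_p$ the strictly unital case of Theorem \ref{main2} also follows from the non-formality theorem of P\'al and Quick \cite[Theorem 1.2, Example 1.3]{PQ}, whose proof uses torsion in Hochschild homology. Our proof is different and needs no unit.
\end{rem}

Our next statement is the rational version of the adic convergence theorem \cite[Theorem 1.2]{F1}. Set $e=1$ and let $v$ be the $T$-adic valuation. Let $\e_1,\dots,\e_{b_1}$ be a basis of $H^1(L;\Z)$ and $\e_{b_1+1},\dots,\e_N$ a basis of $\bigoplus_{d\ge1}H^{2d+1}(L;\Q)$. Put $\mathbf x=\sum x_i\e_i$, $y_i=\exp x_i$ for $i\le b_1$, and $y^{\partial\beta}=\prod y_i^{\partial\beta\cap\e_i}$. Let $\m_k^{\mathbf x}$ be obtained from the operators of Theorem \ref{main1} by inserting any number of copies of $\mathbf x$ in all possible ways.

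\begin{thm}\label{main3}
We have
\[
\m^{\mathbf x}_k=\sum_\beta T^{\omega(\beta)}y^{\partial\beta}P_{k,\beta}(x_{b_1+1},\dots,x_N),
\]
where the $P_{k,\beta}$ are polynomials with rational coefficients. For some $\delta>0$ all these series converge on the domain given by $|v(y_i)|<\delta$ $(i\le b_1)$ and $v(x_i)>-\delta$ $(i>b_1)$. They form a family of unital cyclic $A_\infty$ algebras over this domain. In particular, the locus $\m_0^{\mathbf x}=0$ and the family of uncurved algebras over it are defined over the rational Novikov field.
\end{thm}

The method also proves the rationality conjectured in \cite[Section 8.1]{F2}.

\begin{thm}\label{main4}
Suppose that $\dim M=6$, $c_1(M)=0$, and that $L$ is a rational homology sphere with vanishing Maslov index. Let $J$ be a tame almost complex structure such that no nonconstant $J$-holomorphic sphere meets $L$. Then the invariant $\Psi(L;J)$ of \cite[Corollary 1.1]{F2} has rational coefficients.
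\end{thm}

Rational disc counts were defined by other constructions in \cite{Ia,Ha}. Theorem \ref{main4} concerns the invariant of \cite{F2} itself.

Here is the idea of the proof of Theorem \ref{main1}. Real numbers enter \cite{F1} in two ways: through the average over a continuous family of perturbations, and through Hodge theory. We arrange that both steps are governed by a single probability density $\nu$ on an interval. Every structure constant then takes the form
\[
\int\kappa(w_1,\dots,w_r)\,\nu(w_1)\cdots\nu(w_r),
\]
where $\kappa$ is a weighted count of points and so has rational values. Such an integral need not be rational. But \emph{if it does not depend on $\nu$, then it is rational}, because the symmetrization of $\kappa$ must be constant. The simplest example is $\int_{w_1<\dots<w_r}\nu(w_1)\cdots\nu(w_r)=1/r!$. The structure constants do depend on $\nu$, but the isomorphism class does not. Since the group of isomorphisms is pro-unipotent, the principle can be applied one order at a time. Descent by means of unipotent groups goes back to Sullivan's work on formality \cite{Su}.

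Section \ref{review} states the results of \cite{F1} that we use. Sections \ref{descent} and \ref{canonical} contain the homological algebra. Sections \ref{corr}--\ref{split} put the structure constants in the form above. Proposition \ref{cubical} is the one place where we modify a construction of \cite{F1} and do not merely quote it. Theorem \ref{main1} is proved in Section \ref{proof1}, Theorems \ref{main3} and \ref{main4} in Section \ref{adic}, and Theorem \ref{main2} in Section \ref{charp}. Statement numbers in \cite{F1,F2} refer to the arXiv versions.

\section{Cyclic filtered $A_\infty$ structure on the de Rham complex: review}\label{review}

We index operators by a commutative monoid $\mathcal G$ with homomorphisms $\omega:\mathcal G\to\R_{\ge0}$ and $\mu:\mathcal G\to2\Z$, such that $\omega^{-1}(0)=\{0\}$ and every set $\omega^{-1}([0,E])$ is finite. For a tame almost complex structure $J$, or a path of them, the classes of stable holomorphic discs generate such a monoid $\mathcal G_J\subset H_2(M,L;\Z)$. Summing over classes with the same $(\omega,\mu)$ gives the indexing by a submonoid of $\R_{\ge0}\times2\Z$ used in \cite{F1}. A statement holds \emph{modulo $T^E$} if it holds for the components with $\omega(\beta)<E$.

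Let $\Omega$ be the de Rham complex of $L$, let $B$ be that of $[0,1]$, and let $(\widetilde\Omega,D)$ be that of $[0,1]\times L$. Integration over $L$ gives a $B$-valued pairing on $\widetilde\Omega$. Following \cite[Lemma 8.1]{F1}, we regard a unital cyclic pseudo-isotopy as a unital cyclic filtered $A_\infty$ structure $\widetilde\m$ on $\widetilde\Omega$, in which $\widetilde\m_{1,0}=\pm D$ and all other operators are $B$-multilinear. It joins its restrictions to $t=0$ and $t=1$.

Let $\mathcal M_{k+1}(\beta)$ be the moduli space of stable $J$-holomorphic discs of class $\beta$ with $k+1$ boundary marked points. A \emph{perturbation up to energy $E$} consists of Kuranishi structures and continuous families of multisections as in \cite[Corollaries 3.1 and 5.1]{F1}, together with the forms on the parameter spaces used to average over the families. It defines
\begin{equation}\label{geo}
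\m_{k,\beta}=\pm\operatorname{Corr}(\mathcal M_{k+1}(\beta);(ev_1,\dots,ev_k),ev_0):\Omega^{\otimes k}\to\Omega
\end{equation}
for $0<\omega(\beta)<E$. We recall the formula for $\operatorname{Corr}$ in Section \ref{cubes}. The only nonzero operators with $\beta=0$ are $\m_{1,0}=\pm d$ and $\m_{2,0}=\pm\wedge$. All signs depend only on degrees and dimensions.

\begin{thm}[Fukaya \cite{F1}]\label{input}
\begin{enumerate}
\item These operators form a unital cyclic filtered $A_\infty$ structure on $\Omega$ modulo $T^E$.
\item The structures given by two choices of $J$ and of a perturbation up to energy at least $E$ are joined by a unital cyclic pseudo-isotopy modulo $T^E$. It is indexed by the monoid of a path between the two almost complex structures. The path can be taken constant if they coincide.
\item The structures in $(1)$ and the pseudo-isotopies in $(2)$ satisfy \eqref{div} for every closed $1$-form $b$ on $L$, respectively on $[0,1]\times L$.
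\item The algebra of \cite[Theorem 1.1]{F1} is the canonical model of a structure on $\Omega$ which, for every $E$, is unitally and cyclically pseudo-isotopic modulo $T^E$ to a structure as in $(1)$.
\end{enumerate}
\end{thm}

Items (1), (2) and (4) are Theorem 7.1, Theorem 11.1 and the construction of Section 12 in \cite{F1}. Item (3) is \cite[Lemma 13.1]{F1}; see also \cite{Yu}. That lemma is stated on $L$, and the argument on $[0,1]\times L$ is the same. By \cite[Lemma 11.4]{F1} the perturbations are pulled back by the map forgetting the marked point which carries $b$. The $k+1$ fibres of these maps together run once around the boundary of the disc, at a fixed $t$, so $b$ integrates over them to $\partial\beta\cap b$. For $\beta=0$, \eqref{div} says that $db=0$ and that $\wedge$ is graded commutative.

\section{Homological algebra of descent}\label{descent}

Fix $\mathcal G$. Let $\Bbbk$ be $\Q$ or $\R$, and put $H=H(L;\Bbbk)$. Let $\V^d_\Bbbk$ be the space of families of maps $\mathfrak c_{k,\beta}:H[1]^{\otimes k}\to H[1]$ of degree $d-\mu(\beta)$, with $\mathfrak c_{0,0}=\mathfrak c_{1,0}=0$. Such a family extends to a coderivation $\hat{\mathfrak c}$ of the completed tensor coalgebra
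\[
\mathcal T=\prod_{\beta\in\mathcal G}T^\beta\bigoplus_{k\ge0}H[1]^{\otimes k}.
\]
The commutator makes $\V^0$ a Lie algebra acting on $\V^1$. An element $\m\in\V^1$ is an $A_\infty$ structure if $\hat\m^2=0$.

Choose $C_0$ with $C_0\,\omega(\beta)\ge2$ for all $\beta\ne0$, and give the component $(k,\beta)$ the weight $k-1+C_0\,\omega(\beta)$. For an integer $j$, let $F^j$ consist of the families whose components of weight less than $j$ vanish. Then $\V^d=F^1$, $[F^i,F^j]\subset F^{i+j}$, and $\V^d/F^j$ is finite dimensional. Thus $\exp\V^0$ is a pro-unipotent group acting on $\V^1$ by conjugation. We write the action as $x\mapsto\exp(\mathfrak c)x$.

Let $\g^{\rm cyc}\subset\V^0$ consist of the families which satisfy \eqref{cyc} and vanish whenever an input is $\e$. If $\mathcal G\subset H_2(M,L;\Z)$, let $\g^{\rm div}\subset\g^{\rm cyc}$ consist of those which also satisfy \eqref{div}.

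\begin{lmm}\label{groups}
\begin{enumerate}
\item $\g^{\rm cyc}$ and $\g^{\rm div}$ are Lie subalgebras.
\item $\exp\V^0$ is the group of all coalgebra automorphisms $\hat{\mathfrak f}$ with $\mathfrak f_{0,0}=0$ and $\mathfrak f_{1,0}=1$. Its subgroup $\exp\g^{\rm cyc}$ consists of the unital cyclic ones.
\item $\exp\g^{\rm div}$ preserves the set of unital cyclic $A_\infty$ structures satisfying the divisor axiom. The same holds modulo $T^E$.
\end{enumerate}
\end{lmm}

\begin{proof}
The logarithm of such an automorphism converges and is a coderivation. We rewrite each of the three conditions.

Let $\lambda$ be the functional on $\mathcal T$ which is $\langle\,,\rangle$ on tensors of length two and zero on the others. By graded antisymmetry of the pairing, \eqref{cyc} is equivalent to $\lambda\hat{\mathfrak c}=0$; compare \cite[Lemma 9.1]{F1}. By definition, $\mathfrak f$ is cyclic if $\lambda\hat{\mathfrak f}=\lambda$. These conditions correspond under $\exp$ and $\log$, and the first is preserved by commutators.

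Let $\mathcal T_\e$ be the closed span of the tensors having $\e$ as a factor, and let $\mathrm{pr}$ be the projection to length one. Call an operator normalized if it preserves $\mathcal T_\e$ and its composite with $\mathrm{pr}$ kills $\mathcal T_\e$. Products of normalized operators are normalized. A family $\mathfrak c$ vanishes on the input $\e$ if and only if $\hat{\mathfrak c}$ is normalized, and $\mathfrak f$ is unital if and only if $\hat{\mathfrak f}-1$ is normalized. If $\mathfrak c$ is normalized and $\m$ is unital, then $[\mathfrak c,\m]$ is normalized, because the terms in which $\m_{2,0}$ is applied to $\e$ cancel in pairs. Hence $\exp(\mathfrak c)\m-\m$ is normalized, and $\exp(\mathfrak c)\m$ is unital.

Finally, let $\hat b$ be the coderivation inserting $b\in H^1$, and let $\partial_b$ multiply $T^\beta$ by $\partial\beta\cap b$. Then \eqref{div} says that the coderivation commutes with $\hat b+\partial_b$. This is preserved by commutators. All three assertions follow.
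\end{proof}

In the rest of this section $\g$ is any of $\V^0$, $\g^{\rm cyc}$, $\g^{\rm div}$. It is cut out by rational linear equations, each involving finitely many coefficients. The equations of its image $\g/F^j$ in $\V^0/F^j$ are the linear combinations of these which involve only weights less than $j$. Hence $\g_\R/F^j=(\g_\Q/F^j)\otimes\R$. Also $\g_\Bbbk=\varprojlim\g_\Bbbk/F^j$.

For $x\in\V^1_\Bbbk$ put
\[
\mathfrak s_i(x)=\{c\in\g_\Bbbk\mid[c,x]\in F^i\},\qquad \mathfrak t_i(x)=[\mathfrak s_i(x),x]\subset F^i/F^{i+1}.
\]
These are determined by linear algebra in $\g/F^{i+1}$, so for rational $x$ they commute with extension of scalars to $\R$. The stabilizer of $x$ modulo $F^i$ is $\exp\mathfrak s_i(x)$. Since $c$ raises the filtration, we have
\begin{equation}\label{lin}
\exp(c)x'\equiv x'+[c,x]\mod F^{i+1}\qquad\text{if }c\in\mathfrak s_i(x),\quad x'\equiv x\bmod F^i .
\end{equation}
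Consequently:
\begin{itemize}
\item[$(*)$] If $x',x''\in\V^1_\R$ are congruent to $x$ modulo $F^i$ and are conjugate under $\exp\g_\R$ modulo $F^{i+1}$, then the class of $x''-x'$ lies in $\mathfrak t_i(x)\otimes\R$.
\end{itemize}

\begin{prp}\label{uniq}
Let $x,y\in\V^1_\Bbbk$.
\begin{enumerate}
\item If $x$ and $y$ are conjugate modulo $F^j$ under $\exp\g_\R$, then they are conjugate modulo $F^j$ under $\exp\g_\Bbbk$.
\item If this holds for every $j$, then $x$ and $y$ are conjugate under $\exp\g_\Bbbk$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $\Bbbk=\Q$, and suppose $y\equiv x$ modulo $F^i$ with $i<j$. This is true for $i=1$. By $(*)$ the rational vector $y-x$ lies in $\mathfrak t_i(x)\otimes\R$, hence in $\mathfrak t_i(x)$. By \eqref{lin} a rational conjugate of $y$ is congruent to $x$ modulo $F^{i+1}$. Now use induction on $i$.

(2) The sets $Z_j=\{u\in\exp\g_\Bbbk\mid ux\equiv y\bmod F^j\}$ are nonempty and decreasing, and $Z_j$ is a coset of $\exp\mathfrak s_j(x)$. For fixed $i$, the images of $\mathfrak s_j(x)$ in the finite dimensional space $\g/F^i$ stabilize. Nested cosets of one subgroup are equal, so the images of $Z_j$ in $\exp(\g/F^i)$ stabilize to a nonempty set $Z^{(i)}$. The maps $Z^{(i+1)}\to Z^{(i)}$ are surjective. Any element of $\varprojlim Z^{(i)}$ sends $x$ to $y$.
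\end{proof}

\begin{prp}\label{exist}
Let $\mathcal Q$ be a $\Q$-algebra of real functions on a nonempty set $\mathcal P$, whose constant elements are exactly the rational numbers. Let $x_\nu\in\V^1_\R/F^j$ $(\nu\in\mathcal P)$ be a family whose coefficients belong to $\mathcal Q$. If all $x_\nu$ lie in one orbit of $\exp\g_\R$, then this orbit contains a rational point.
\end{prp}

\begin{proof}
We may replace $x_\nu$ by $\exp(c_\nu)x_\nu$ for any $c\in(\g_\Q/F^j)\otimes\mathcal Q$, since the action is polynomial with rational coefficients. We show by induction on $i\le j$ that, after such replacements, there is a rational $x$ with $x_\nu\equiv x$ modulo $F^i$ for all $\nu$. For $i=1$ take $x=0$.

Assume this for some $i<j$. Choose a rational complement $\mathfrak n$ of $\mathfrak t_i(x)$ in $F^i/F^{i+1}$, and write
\[
x_\nu-x\equiv[c_\nu,x]+z_\nu\mod F^{i+1},\qquad c\in\mathfrak s_i(x)\otimes\mathcal Q,\quad z\in\mathfrak n\otimes\mathcal Q.
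\]
By $(*)$, $z_\nu$ does not depend on $\nu$. It is therefore a rational vector $z$. By \eqref{lin}, $\exp(-c_\nu)x_\nu\equiv x+z$ modulo $F^{i+1}$.
\end{proof}

\section{Canonical model and change of splitting}\label{canonical}

In this section $H=H(L;\R)$ and $(x,y)=\int_Lx\wedge y$. Adjoints are defined by $(Ax,y)=(-1)^{\deg A\deg x}(x,A^*y)$. Then $d^*=-d$ and $(AA')^*=(-1)^{\deg A\deg A'}A'^*A^*$. In particular $[d,A]^*=[d,A^*]$ for $A$ of degree $-1$.

\begin{dfn}
A \emph{splitting} $(\iota,G)$ consists of a linear map $\iota:H\to\Omega$ choosing closed representatives and a continuous operator $G$ on $\Omega$ of degree $-1$ such that, with $\Pi=\iota\iota^*$,
\[
dG+Gd=1-\Pi,\qquad G^2=0,\qquad G\iota=0,\qquad G^*=G.
\]
\end{dfn}

It follows that $\iota^*\iota=1$ and $\iota^*G=0$. Moreover $\Omega=\operatorname{Im}\iota\oplus\operatorname{Im}d\oplus\operatorname{Im}G$, with projections $\Pi$, $dG$ and $Gd$. Up to a sign depending on the degree, $\Pi$ and $G$ are operators as in \cite[Lemma 10.1]{F1}. Hodge theory gives one splitting.

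The \emph{canonical model} $\m^\can\in\V^1_\R$ of a structure $\m$ on $\Omega$ is a finite sum, in each component, over rooted ribbon trees. The interior vertices carry operators $\m_{\ell,\beta'}$ with $(\ell,\beta')\ne(1,0)$, the inputs carry $\iota$, the interior edges carry $\pm G$, and the root carries $\iota^*$. It is a unital cyclic filtered $A_\infty$ structure. Putting $\pm G$ at the root, and $\mathfrak f_{1,0}=\iota$, gives an $A_\infty$ homomorphism $\mathfrak f:(H,\m^\can)\to(\Omega,\m)$. See \cite[Section 10]{F1}, and \cite{Ka} for the unfiltered case.

We need to vary the splitting and the perturbation together. The next lemma allows this.

\begin{lmm}\label{conj}
Given splittings $(\iota_0,G_0)$ and $(\iota_1,G_1)$, there is a $B$-linear automorphism $\widetilde u$ of $\widetilde\Omega$ of degree $0$ which commutes with $D$, preserves the pairing and fixes $1$. It is the identity at $t=0$, and its value $u$ at $t=1$ satisfies $u\iota_0=\iota_1$ and $uG_0=G_1u$.
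\end{lmm}

\begin{proof}
Put $u=\iota_1\iota_0^*+dG_0+G_1d$. Then $du=ud=d$, $u\iota_0=\iota_1$ and $uG_0=G_1dG_0=G_1u$. The adjoint $u^*$ is given by the same formula with the indices exchanged. Checking on the three summands of $\Omega$ gives $u^*u=1$.

The operator $u-1$ maps $\Omega$ into $\operatorname{Ker}d$, maps $\operatorname{Ker}d$ into $\operatorname{Im}d$, and kills $\operatorname{Im}d$. So $\xi=\log u$ is defined, and $\xi^3=0$, $\xi^*=-\xi$, $\xi(1)=0$. It is a chain map inducing zero on cohomology. Hence $\xi=[d,\eta]$ with $\eta=G_0\xi+\Pi_0\xi G_0$. Replacing $\eta$ by $(\eta-\eta^*)/2$, we may assume $\eta^*=-\eta$.

The operator $\zeta=[D,t\eta]=t\xi+dt\,\eta$ is $B$-linear and skew-adjoint, and it commutes with $D$. It satisfies $\zeta^6=0$. It kills $1$, since $\eta(1)=0$ for degree reasons. Take $\widetilde u=\exp\zeta$.
\end{proof}

\begin{prp}\label{indep}
Let $\m^0$ and $\m^1$ be structures on $\Omega$ joined by a unital cyclic pseudo-isotopy $\widetilde\m$ modulo $T^E$. Their canonical models, taken with respect to any two splittings, are conjugate modulo $T^E$ under $\exp\g^{\rm cyc}_\R$.

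If $\widetilde\m$ satisfies \eqref{div} for all closed $1$-forms on $[0,1]\times L$, then the canonical models satisfy the divisor axiom and are conjugate modulo $T^E$ under $\exp\g_\R^{\rm div}$.
\end{prp}

\begin{proof}
Put $\widetilde\iota=\widetilde u\iota_0:B\otimes H\to\widetilde\Omega$ and $\widetilde G=\widetilde uG_0\widetilde u^{-1}$. These maps are $B$-linear, satisfy the identities of a splitting with $D$ in place of $d$, and restrict to the given splittings at $t=0,1$. Apply the tree formula to $\widetilde\m$, $\widetilde\iota$ and $\widetilde G$. The proofs of the $A_\infty$ relations and of cyclic symmetry in \cite[Lemma 10.2, Proposition 10.1, Lemma 10.3]{F1} use only those identities. So we obtain a cyclic $A_\infty$ structure on $B\otimes H$. Its $(1,0)$ component is the differential of $B$, and its other components are $B$-multilinear.

This structure is unital. Indeed $\widetilde\iota\e=1$, so a tree with an input $\e$ vanishes unless the adjacent vertex carries $\widetilde\m_{2,0}$. That vertex then acts as $\pm1$ on its other input. The result contains one of $\widetilde G^2$, $\widetilde G\widetilde\iota$, $\widetilde\iota^*\widetilde G$, which are zero, unless the tree has a single vertex.

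Suppose that $\widetilde\m$ satisfies \eqref{div}, and let $b\in H^1$. Then $\widetilde\iota b$ is a closed $1$-form representing $b$. Consider the trees contributing to the left side of \eqref{div}. Those in which $b$ enters a vertex carrying $\widetilde\m_{2,0}$ cancel in pairs, according to whether it enters from the left or the right. Each remaining tree is obtained from a tree for the right side by attaching $b$ to one of its vertices. Summing over the positions at a vertex of class $\beta'$ gives the factor $\partial\beta'\cap b$, and these factors add up to $\partial\beta\cap b$. So \eqref{div} holds on $B\otimes H$.

Write the $B$-multilinear part of the structure as $\m^t+dt\,\mathfrak c^t$, and extend $\mathfrak c^t$ by zero for $\omega(\beta)\ge E$. Here $\m^t$ joins the two canonical models. We have shown that $\mathfrak c^t$ lies in $\g^{\rm cyc}_\R$, respectively in $\g_\R^{\rm div}$. The $A_\infty$ relation gives $\frac d{dt}\m^t=-[\mathfrak c^t,\m^t]$ modulo $T^E$; see \cite[Lemma 8.1]{F1}. Solve $\frac d{dt}u_t=-\mathfrak c^tu_t$ with $u_0=1$ in each nilpotent quotient of the group. Then $u_1$ is the required element.
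\end{proof}

\section{Rational correspondences}\label{corr}

Let $I=(-1,1)$. From now on $\mathcal P$ is the set of smooth, nonnegative, compactly supported $1$-forms $\nu$ on $I$ with $\int\nu=1$. We write $\nu^r$ for the product form on $I^r$. Let $\mathcal Q$ be the set of functions
\[
\mathcal P\ni\nu\longmapsto\int_{I^r}\kappa\,\nu^r,
\]
where $r\ge0$ and $\kappa:I^r\to\Q$ is locally integrable.

\begin{lmm}\label{polar}
$\mathcal Q$ is a $\Q$-algebra whose constant elements are the rational numbers.
\end{lmm}

\begin{proof}
Adding a variable on which $\kappa$ does not depend leaves the integral unchanged, so $\mathcal Q$ is closed under sums. Products correspond to tensor products of kernels.

Suppose $\int\kappa\,\nu^r=c$ for all $\nu\in\mathcal P$. The symmetrization of $\kappa$ still has rational values, so we may assume that $\kappa$ is symmetric. By homogeneity, $\int(\kappa-c)\nu^r=0$ for every smooth nonnegative compactly supported $\nu$. Take $\nu=\sum_{a=1}^rt_a\nu_a$ with $t_a\ge0$ and $\nu_a\in\mathcal P$. The coefficient of $t_1\cdots t_r$ gives
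\[
\int(\kappa-c)\,\nu_1\times\dots\times\nu_r=0.
\]
Since the $\nu_a$ are arbitrary, $\kappa=c$ almost everywhere. Hence $c\in\Q$.
\end{proof}

\begin{dfn}
A \emph{weighted correspondence} with $k$ inputs consists of an oriented manifold with corners $X$, a smooth function $\chi:X\to\R$, and smooth maps $f_0,\dots,f_k:X\to L$ and $\pi:X\to I^r$. We require that $\pi$ be proper on the support of $\chi$ and that $f_0$ be a submersion on each stratum. It defines the operators
\[
\Phi_\nu(\rho_1,\dots,\rho_k)=f_{0!}\big(\chi\,\pi^*\nu^r\wedge f_1^*\rho_1\wedge\dots\wedge f_k^*\rho_k\big),\qquad\nu\in\mathcal P.
\]
We also allow the target of $f_0$ to be a point.
\end{dfn}

The function $\chi$ will contain a partition of unity, so we cannot ask that its values be rational. We ask for rationality only after collecting the copies of a point in different charts.

\begin{dfn}
Put $F=(f_0,\dots,f_k,\pi)$. Two interior points $x,x'$ of $X$ are \emph{tangent} if $F(x)=F(x')$ and some orientation preserving isomorphism $T_xX\to T_{x'}X$ intertwines $d_xF$ and $d_{x'}F$. The correspondence is \emph{rational} if the set of interior points with $\chi\ne0$ has a partition into finite \emph{blocks}, such that the points of each block are mutually tangent and the sum of $\chi$ over each block is rational.

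A family $(\Phi_\nu)_{\nu\in\mathcal P}$ of homogeneous multilinear operators is \emph{rational} if, for each choice of the degrees of the inputs, it is given by a rational correspondence. For $k=0$ we speak of a rational family of forms.
\end{dfn}

Signs depending on degrees can thus be ignored. A correspondence whose weight $\chi$ is locally constant and rational is rational, with single points as blocks.

\begin{lmm}\label{closure}
\begin{enumerate}
\item Rational linear combinations and compositions of rational families are rational.
\item If $\rho_\nu$ is a rational family of $n$-forms, then $\nu\mapsto\int_L\rho_\nu$ belongs to $\mathcal Q$. The same holds for the number defined by a rational correspondence with no inputs and with a point as target.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) For sums, multiply by copies of $I$ until the numbers $r$ agree, and take the disjoint union. The composition in the $i$-th input is given, up to sign, by the fibre product $X'\,{}_{f_i'}\!\times_{f_0''}X''$, with weight $\chi'\chi''$ and with $\pi=(\pi',\pi'')$. The fibre product is transversal on each stratum since $f_0''$ is a submersion, and the required properness and submersivity hold. Its blocks are the products of a block of $X'$ and a block of $X''$ over the same point of $L$. Tangency passes to fibre products, and the weight of a product block is the product of the weights.

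(2) In both cases $\dim X=r$ and the number is $\pm\int_X\chi\,\pi^*\nu^r$. By Sard's theorem, almost every $w\in I^r$ is a regular value of $\pi$ outside the image of the boundary. For such $w$ the set $\pi^{-1}(w)\cap\operatorname{supp}\chi$ is compact and discrete, hence finite. Put
\[
\kappa(w)=\sum_{x\in\pi^{-1}(w)}\chi(x)\operatorname{sign}\det d_x\pi,
\]
and put $\kappa(w)=0$ for the other $w$. By the area formula, $\kappa$ is locally integrable and $\int_X\chi\,\pi^*\nu^r=\int\kappa\,\nu^r$. The points which contribute to $\kappa(w)$ form a finite union of blocks, and the sign is constant on each block. So $\kappa(w)\in\Q$.
\end{proof}

\section{Cubical families of multisections}\label{cubes}

We recall the form of the perturbations in \cite[Sections 4 and 5]{F1}. Each moduli space has a good coordinate system of charts $(V_\alpha,E_\alpha,\Gamma_\alpha,\psi_\alpha,s_\alpha)$. A chart carries a parameter space $W_\alpha$ and a multisection of $E_\alpha$ over $V_\alpha\times W_\alpha$. Over $U_{\alpha,i}\times W_\alpha$, for a $\Gamma_\alpha$-invariant open cover $\{U_{\alpha,i}\}$ of $V_\alpha$, it has smooth branches $\mathfrak s_{\alpha,i,j}$, $1\le j\le l_{\alpha,i}$. On each stratum the branches are transversal to zero, and $ev_0$ is a submersion on their zero sets. Let $\theta_\alpha$ be a compactly supported top degree form of mass one on $W_\alpha$. Let $\{\chi_{\alpha,i}\}$ be a partition of unity with compact supports, summing to $1$ on the union of the perturbed zero sets in the glued space $\bigcup V_\alpha/\Gamma_\alpha$. The operator in \eqref{geo} is
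\begin{equation}\label{corrformula}
\sum_{\alpha,i,j}\frac1{\#\Gamma_\alpha\,l_{\alpha,i}}\,ev_{0!}\Big(\chi_{\alpha,i}\,\theta_\alpha\wedge ev_1^*\rho_1\wedge\dots\wedge ev_k^*\rho_k\,\big|_{\mathfrak s_{\alpha,i,j}^{-1}(0)}\Big).
\end{equation}

The families must be compatible with coordinate changes, forgetful maps, permutations of marked points, and the description of the boundary as a union of fibre products. Each of these conditions compares two families by means of a map from one parameter space onto another. The only further requirement on the forms $\theta_\alpha$ is that these maps push them forward to each other. On a fibre product one uses the product of the parameter spaces and the product form.

\begin{dfn}
A \emph{coordinate projection} $I^r\to I^{r'}$ is a map $w\mapsto(w_{a_1},\dots,w_{a_{r'}})$ with distinct indices $a_1,\dots,a_{r'}$. A system of families of multisections is \emph{cubical} if every $W_\alpha$ is a cube $I^{r_\alpha}$ and all the comparison maps above are coordinate projections.
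\end{dfn}

\begin{prp}\label{cubical}
For every $J$ and $E$, the families on $\mathcal M_k(\beta)$ $(k\ge0$, $0<\omega(\beta)<E)$ in \cite[Theorem 5.1 and Corollary 5.1]{F1} can be chosen cubical.
\end{prp}

\begin{proof}
We run the construction of \cite[Sections 4 and 5]{F1} and keep a basis in each parameter space. The construction is an induction over the energy and over the charts. The forms $\theta_\alpha$ play no part in it. We claim that, before any shrinking, each parameter space is some $\R^r$ and each comparison map selects distinct coordinates. Every step of the induction is of one of four kinds.

(a) \emph{Adding parameters} \cite[Lemmas 4.1, 5.1 and 5.2]{F1}. To the Kuranishi map, or to the family constructed so far, one adds a term
\[
\sum_{a=1}^qw'_a\,\varphi_a(x)\,\sigma_a(x),
\]
and takes the translates under $\Gamma_\alpha$ as branches. The $\sigma_a$ are local sections of the obstruction bundle. The $\varphi_a$ are cut-off functions vanishing near the set on which the family is already fixed. In \cite[Lemma 5.1]{F1} the new parameter $w'$ ranges over the obstruction space itself, in which we choose a basis. Thus $W$ is replaced by $W\times\R^q$. Near the set already treated, the comparison map is the projection to $W$.

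(b) \emph{Fibre products.} On a boundary component $\mathcal M_1(\beta_1)\times_L\mathcal M_1(\beta_2)$ of $\mathcal M_0(\beta)$, the parameter space is the product of those of the two factors. The same holds on the singular locus of the moduli spaces of spheres \cite[Lemma 5.3]{F1}. Exchanging or regrouping factors permutes the coordinates.

(c) \emph{Pull-back.} The families on $\mathcal M_{k+1}(\beta)$ are pulled back from $\mathcal M_0(\beta)$, with the same parameter spaces \cite[Definition 5.1]{F1}. Cyclic permutation of the marked points therefore acts trivially on the parameters. The family on the boundary component formed by spheres meeting $L$ likewise keeps the parameter space of the family on the moduli space of spheres.

(d) \emph{Extension.} A family is extended from a smaller chart to a neighbourhood in a larger one \cite[Definition 4.2]{F1}, or from the boundary to a neighbourhood of the boundary. This introduces no new parameter. Where several families are extended at once, they are first pulled back to the product of their parameter spaces, with each shared factor counted once. By induction the shared factors are sets of coordinates. So this product is again some $\R^r$, mapping to each of the given spaces by selecting coordinates.

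This proves the claim. At parameter $0$ every family equals the Kuranishi map. Smallness, transversality and the submersivity of $ev_0$ are obtained by restricting to a neighbourhood of $0$ in the parameter space \cite[Lemma 5.2 and Remark 5.1]{F1}. For fixed $E$ only finitely many families are constructed, apart from the pull-backs in (c). So there is a single $\epsilon>0$ such that all these properties hold when every coordinate lies in $(-\epsilon,\epsilon)$. We restrict to these cubes and rescale every coordinate by $1/\epsilon$. This commutes with the comparison maps.
\end{proof}

Fix a cubical system. A coordinate projection pushes the probability measure $\nu^r$ forward to $\nu^{r'}$. So for \emph{every} $\nu\in\mathcal P$, the forms $\theta_\alpha=\nu^{r_\alpha}$ complete the system to a perturbation up to energy $E$. Let $\m^\nu_{k,\beta}$ be the resulting operators.

\begin{prp}\label{ratm}
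For $(k,\beta)\ne(1,0)$ and $\omega(\beta)<E$, the family $\m^\nu_{k,\beta}$ is rational. If $\mathcal M_0(\beta)$ has virtual dimension zero, then the integral of $1$ over it, as a function of $\nu$, belongs to $\mathcal Q$.
\end{prp}

\begin{proof}
The wedge product is given by $X=L$, $\chi=1$, $r=0$. Let $\beta\ne0$. Choose $r\ge\max_\alpha r_\alpha$, and let $\Sigma_\alpha$ be the set of all coordinate projections $I^r\to I^{r_\alpha}$. Put
\[
X=\bigsqcup_{\alpha,i,j}\ \bigsqcup_{\tau\in\Sigma_\alpha}\{(x,w)\in U_{\alpha,i}\times I^r\mid\mathfrak s_{\alpha,i,j}(x,\tau(w))=0\},
\]
oriented as a transversal zero set. Take $f_m=ev_m$ and $\pi(x,w)=w$. On the piece $(\alpha,i,j,\tau)$ take
\[
\chi=\chi_{\alpha,i}/N_{\alpha,i},\qquad N_{\alpha,i}=\#\Gamma_\alpha\cdot l_{\alpha,i}\cdot\#\Sigma_\alpha.
\]
This is a weighted correspondence. By Fubini's theorem and the symmetry of $\nu^r$, it defines the operator \eqref{corrformula}.

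Fix a point $z$ of the glued space, a parameter $w\in I^r$, and a tangency class. The points of $X$ in that class which lie over $(z,w)$ and have $\chi\ne0$ form a finite set. We take these sets as blocks. For $(\alpha,i)$ with $\chi_{\alpha,i}(z)\ne0$, let $n_{\alpha,i}$ be the number of points of the block in the pieces $(\alpha,i,j,\tau)$, summed over $j$ and $\tau$. We claim that $n_{\alpha,i}/N_{\alpha,i}$ does not depend on $(\alpha,i)$.

First fix $\alpha$. On $U_{\alpha,i}\cap U_{\alpha,i'}$ the two lists of branches agree as unordered tuples, once repeated to have equal length. The finitely many closed sets on which they agree by a given permutation cover the domain, so their interiors have dense union. On that union the unordered tuples of $1$-jets agree, and by continuity they agree everywhere. The tangency class of a zero is determined by the $1$-jet of its branch. So the claim holds for $i$ and $i'$.

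Next let $\alpha_1<\alpha_2$ be two charts containing $z$. By \cite[Definition 4.2]{F1}, near $z$ the coordinate change identifies the zero set of each branch in the chart $\alpha_2$ with the zero set of the corresponding branch in the chart $\alpha_1$, pulled back by a coordinate projection $\tau_0:I^{r_{\alpha_2}}\to I^{r_{\alpha_1}}$. This identification preserves orientations and evaluation maps. As $\tau$ runs over $\Sigma_{\alpha_2}$, the composite $\tau_0\tau$ takes every value in $\Sigma_{\alpha_1}$ equally often. Finally, the isotropy group of $z$ is the same in both charts, so the number of points of $V_\alpha$ over $z$, divided by $\#\Gamma_\alpha$, is the same. This proves the claim.

The weight of the block is $\sum\chi_{\alpha,i}(z)\,n_{\alpha,i}/N_{\alpha,i}$. Since $\sum\chi_{\alpha,i}(z)=1$, it equals the common value of $n_{\alpha,i}/N_{\alpha,i}$, which is rational. The same argument applies to $\mathcal M_0(\beta)$ with a point as target, and Lemma \ref{closure} (2) gives the last assertion.
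\end{proof}

\section{A rational splitting of the de Rham complex}\label{split}

We now replace Hodge theory by de Rham's regularization \cite{dR} of rational singular chains, using the same density $\nu$.

Choose vector fields $v_1,\dots,v_q$ spanning $TL$ at each point. For $w\in I^q$ let $\phi_w$ be the composite of the time $\epsilon w_a$ flows of the $v_a$. For small $\epsilon$, the map $w\mapsto\phi_w(x)$ is a submersion $I^q\to L$ for every $x\in L$. Put
\[
S=\int_{I^q}\phi_w^*\,\nu^q(w).
\]
The isotopies $\phi_{tw}$, $t\in[0,1]$, give an operator $A$ with $1-S=[d,A]$. The operator $S$ comes from the correspondence $L\times I^q$ with $f_0=x$ and $f_1=\phi_w(x)$. The operator $A$ comes from $[0,1]\times L\times I^q$ with $f_0=x$ and $f_1=\phi_{tw}(x)$. In both cases $f_0$ and $f_1$ are submersions on each stratum, and exchanging them gives the adjoint. So $S$, $S^*$, $A$ and $A^*$ are rational families.

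Choose a homogeneous basis $\{h_a\}$ of $H(L;\Q)$, and smooth singular cycles $z_a$ with rational coefficients such that $(h_a,[y])=\int_{z_a}y$ for closed forms $y$. Define $\iota$ by
\[
(\iota h_a,y)=\int_{z_a}Sy\qquad(y\in\Omega).
\]
A simplex $\sigma:\Delta^m\to L$ of $z_a$ contributes to $\iota h_a$ through the correspondence $\Delta^m\times I^q$ with $f_0(s,w)=\phi_w(\sigma(s))$, which is a submersion on each stratum. So $\iota h_a$ is a rational family of smooth forms. It is closed and represents $h_a$. Put $\Pi=\iota\iota^*$.

For a smooth singular chain $P$ in $L\times L$ with rational coefficients, define $K_P$ by
\[
(K_Px,y)=\int_P\mathrm{pr}_1^*Sx\wedge\mathrm{pr}_2^*Sy.
\]
A simplex $(\sigma_1,\sigma_2)$ of $P$ contributes through $\Delta^m\times I^q\times I^q$, with $f_1=\phi_w(\sigma_1(s))$ and $f_0=\phi_{w'}(\sigma_2(s))$. Both maps are submersions on each stratum. So $K_P$ and $K_P^*$ are rational families of operators on $\Omega$. Stokes' theorem gives $K_{\partial P}=[d,K_P]$ when $\dim P=n+1$.

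Let $P_\Delta$ be a fundamental cycle of the diagonal. By the K\"unneth formula there are rational numbers $c_{ab}$ and a rational chain $P$ such that
\[
P_\Delta-P_0=\partial P,\qquad P_0=\sum c_{ab}\,z_a\times z_b.
\]
We have $K_{P_\Delta}=S^*S$. We also have $K_{P_0}=\Pi$. Indeed, $(K_{P_0}x,y)$ and $(\Pi x,y)$ depend only on $\iota^*x$ and $\iota^*y$, and both equal $(x,y)$ for closed $x,y$. In particular $\Pi$ is rational. The operator $G'=A^*+S^*A+K_P$ satisfies
\[
[d,G']=(1-S^*)+S^*(1-S)+(S^*S-\Pi)=1-\Pi.
\]
Hence $G''=(G'+G'^*)/2$ is a self-adjoint rational family with $[d,G'']=1-\Pi$.

The remaining identities are obtained in the standard way \cite{LS}. Put
\[
G'''=(1-\Pi)G''(1-\Pi),\qquad G=G'''dG'''.
\]
Then $[d,G''']=1-\Pi$ and $G'''\Pi=\Pi G'''=0$. It follows that $dG'''d=d$ and that $(G''')^2$ commutes with $d$. These give $[d,G]=1-\Pi$ and $G^2=0$. Also $G\iota=0$ and $G^*=G$. Thus $(\iota,G)$ is a splitting for each $\nu\in\mathcal P$.

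The operator $d$ occurs in $G$ and is not given by a correspondence. The next lemma deals with this point. Fix a cubical system up to energy $E$. Let $\mathcal R$ be the smallest graded $\Q$-vector space of maps $\mathcal P\to\Omega$ which contains the $\iota h_a$ and is closed under $\Pi$, $G''$ and the $\m^\nu_{k,\beta}$ with $(k,\beta)\ne(1,0)$, $\omega(\beta)<E$.

\begin{lmm}\label{R}
$\mathcal R$ is closed under $d$ and $G$. For $\rho,\rho'\in\mathcal R$, the function $\nu\mapsto(\rho_\nu,\rho'_\nu)$ belongs to $\mathcal Q$.
\end{lmm}

\begin{proof}
By Proposition \ref{ratm} and Lemma \ref{closure} (1), every homogeneous element of $\mathcal R$ is a rational family of forms. So the last assertion follows from Lemma \ref{closure} (2).

Let $\mathcal R'=\{\rho\in\mathcal R\mid d\rho\in\mathcal R\}$. It contains the $\iota h_a$. It is closed under $\Pi$ and $G''$, because $d\Pi\rho=0$ and $dG''\rho=\rho-\Pi\rho-G''d\rho$. The $A_\infty$ relation expresses $d\,\m_{k,\beta}(\rho_1,\dots,\rho_k)$ as a signed sum of terms $\m_{k,\beta}(\dots,d\rho_i,\dots)$ and of compositions of operators other than $\m_{1,0}$. So $\mathcal R'$ is closed under the $\m_{k,\beta}$ as well. Hence $\mathcal R'=\mathcal R$. Since $G$ is built from $\Pi$, $G''$ and $d$, it preserves $\mathcal R$.
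\end{proof}

\begin{crl}\label{coeff}
Let $\m^{\can,\nu}$ be the canonical model of $\m^\nu$ for this splitting. Its coefficients in the basis $\{h_a\}$, as functions of $\nu$, belong to $\mathcal Q$.
\end{crl}

\begin{proof}
Each tree contributes to $(\m^{\can,\nu}_{k,\beta}(h_{a_1},\dots,h_{a_k}),h_{a_0})$ a term $\pm(\rho,\iota h_{a_0})$ with $\rho\in\mathcal R$. The pairing on $H(L;\Q)$ is rational and nondegenerate.
\end{proof}

\section{Cyclic filtered $A_\infty$ structure on rational cohomology}\label{proof1}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $J$, and take $\mathcal G=\mathcal G_J$ and $\g=\g^{\rm div}$. Given $j$, choose $E$ with $C_0E\ge j+1$. All components with $\omega(\beta)\ge E$ then have weight at least $j$. So a perturbation up to energy $E$ and a splitting determine an element of $\V^1_\R/F^j$, namely the canonical model. By Theorem \ref{input} and Proposition \ref{indep}, its orbit $O_j$ under $\exp\g_\R$ depends only on $J$ and $j$. The projection maps $O_{j+1}$ onto $O_j$.

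In particular $\m^{\can,\nu}\in O_j$ for all $\nu\in\mathcal P$. By Corollary \ref{coeff}, Lemma \ref{polar} and Proposition \ref{exist}, the orbit $O_j$ contains a rational point $x_j$. The image of $x_{j+1}$ in $O_j$ is conjugate to $x_j$ under $\exp\g_\Q$, by Proposition \ref{uniq} (1). So we can change $x_2,x_3,\dots$ in turn by rational conjugations and arrange that $x_{j+1}\equiv x_j$ modulo $F^j$. Let $\m\in\V^1_\Q$ be the limit.

By Lemma \ref{groups} (3), $\m$ agrees modulo $F^j$ with a unital cyclic $A_\infty$ structure modulo $T^E$ satisfying the divisor axiom. Here $j$ and $E$ are arbitrarily large. Each equation expressing these properties involves finitely many coefficients. So $\m$ is a unital cyclic filtered $A_\infty$ structure over $\Q$ and satisfies (1).

For (2), index all operators by a submonoid of $\R_{\ge0}\times2\Z$. By Theorem \ref{input} (4) and Proposition \ref{indep}, the structure of \cite{F1} is conjugate to $\m$ under $\exp\g^{\rm cyc}_\R$ modulo every $F^j$. Proposition \ref{uniq} (2), with $\Bbbk=\R$, shows that the two are conjugate. They are therefore isomorphic, by Lemma \ref{groups} (2).

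For (3), take $\mathcal G=\{0\}$ and $\g=\V^0$. Over $\R$, the energy zero part of $\m$ is a minimal model of $\Omega$, by a homomorphism inducing the identity on cohomology. Let $\m'$ be a minimal model of $C^*(L;\Q)$ on $H(L;\Q)$, normalized in the same way. The de Rham isomorphism extends to an $A_\infty$ quasi-isomorphism \cite{Gu}. So $\m'$ and $\{\m_{k,0}\}$ are conjugate under $\exp\V^0_\R$. By Proposition \ref{uniq} they are conjugate under $\exp\V^0_\Q$.

Now let $\m'$ be obtained from other choices, including another almost complex structure. Let $\mathcal G$ be the monoid of a path between the two. By Theorem \ref{input} and Proposition \ref{indep}, $\m$ and $\m'$ are conjugate under $\exp\g^{\rm div}_\R$ modulo every $F^j$. By Proposition \ref{uniq} they are conjugate under $\exp\g^{\rm div}_\Q$.

Finally, any two rational unital cyclic structures satisfying (2) are conjugate under $\exp\g^{\rm cyc}_\R$, for a monoid containing all the indices involved. By Proposition \ref{uniq} they are conjugate under $\exp\g^{\rm cyc}_\Q$.
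\end{proof}

\section{Adic convergence and the superpotential}\label{adic}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $\mathbf x=b+\mathbf x'$, where $b$ is the component of degree one. By \eqref{div}, the sum over all ways of inserting $m$ copies of $b$ multiplies $\m_{k,\beta}$ by $(\partial\beta\cap b)^m/m!$. Summing over $m$ gives the factor $y^{\partial\beta}$.

Let $P_{k,\beta}$ be the sum over all insertions of $\mathbf x'$. Each copy of $\mathbf x'$ has shifted degree at least $2$. The other inputs have shifted degree at least $-1$, and the output has shifted degree at most $n-1$. So a term with $m$ copies of $\mathbf x'$ vanishes unless $2m\le n+k+\mu(\beta)$. Thus $P_{k,\beta}$ is a polynomial of degree at most $(n+k+\mu(\beta))/2$. Its coefficients are rational by Theorem \ref{main1}.

Each of the homomorphisms $\beta\mapsto\partial\beta\cap\e_i$ and $\mu$ is the integral of a closed $2$-form $\vartheta$ on $M$ whose restriction to $L$ vanishes. All $J$-holomorphic stable discs lie in one compact set, on which $|\vartheta(\xi,J\xi)|\le C\,\omega(\xi,J\xi)$ for some $C$ and all tangent vectors $\xi$. Hence
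\[
|\partial\beta\cap\e_i|\le C\omega(\beta),\qquad|\mu(\beta)|\le C\omega(\beta)\qquad(\beta\in\mathcal G_J).
\]
The rational structure is indexed by $\mathcal G_J$. So on the stated domain its term of class $\beta$ has valuation at least
\[
\big(1-\delta C(b_1+\tfrac12)\big)\,\omega(\beta)-\delta(n+k)/2 .
\]
This tends to infinity with $\omega(\beta)$ if $\delta C(b_1+\frac12)<1$.

Multiplying $\m_{k,\beta}$ by the character $y^{\partial\beta}$ preserves the $A_\infty$ relations, unitality and cyclic symmetry. So does insertion of the odd element $\mathbf x'$. These identities hold separately for each $\beta$, and therefore hold for the convergent sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We recall the invariant. Take a perturbation up to energy $E$, and let $\m_{-1,\beta}$ be the integral of $1$ over the moduli space $\mathcal M_0(\beta)$, which has virtual dimension zero. Let $b=\sum_{\beta\ne0}T^{\omega(\beta)}b_\beta$, with $b_\beta\in\Omega^1$, satisfy $\sum_k\m_k(b,\dots,b)\equiv0$ modulo $T^E$. Then
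\begin{equation}\label{psi}
\Psi(L;J)\equiv\sum_\beta T^{\omega(\beta)}\m_{-1,\beta}+\sum_{k\ge0}\frac1{k+1}\langle\m_k(b,\dots,b),b\rangle\mod T^E,
\end{equation}
whichever perturbation and whichever $b$ are used. See \cite[Corollary 1.1, Theorem 3.1 and Proposition 4.1]{F2}.

Use a cubical system, a density $\nu\in\mathcal P$, and the splitting of Section \ref{split}. We have $\m_{0,\beta}^{\can,\nu}\in H^2(L;\R)=0$. Since $\mathfrak f$ is an $A_\infty$ homomorphism, $b_\beta=\mathfrak f_{0,\beta}$ solves the equation for $b$. The tree formula and Lemma \ref{R} show that $b_\beta\in\mathcal R$. By Lemma \ref{R} and Proposition \ref{ratm}, each coefficient of the right side of \eqref{psi} belongs to $\mathcal Q$. The left side does not depend on $\nu$, so these coefficients are rational by Lemma \ref{polar}. Since $E$ is arbitrary, the theorem follows.
\end{proof}

\section{Failure of cyclic symmetry in positive characteristic}\label{charp}

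The formal moduli space of rank one local systems on a surface carries a logarithmic symplectic form. We show that a cyclic model would make a multiple of this form exact. We then rule this out by an elementary case of the Cartier obstruction.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $C$ be the simplicial cochain algebra, over $\Bbbk$, of a triangulation of $L$ with ordered vertices. We regard it as an $A_\infty$ algebra with $\m_1=-d$ and $\m_2(x,y)=(-1)^{\deg x}x\cup y$. Suppose that $(H,\m,\langle\,,\rangle)$ is a cyclic minimal model. Since $\Bbbk$ is a field, there is an $A_\infty$ quasi-isomorphism $\mathfrak f:C\to H$.

Put $\mathcal O=\Bbbk[[t_1,\dots,t_{2g}]]$, with maximal ideal $\mathfrak n$, and write $\partial_i=\partial/\partial t_i$. Let $\alpha_1,\dots,\alpha_{2g}$ be integral cocycles forming a symplectic basis of $H^1(L;\Z)$, with $\int\alpha_{2l-1}\cup\alpha_{2l}=1$. Define $a\in C^1\otimes\mathfrak n$ by
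\[
1+a[v_0v_1]=\prod_i(1+t_i)^{\alpha_i[v_0v_1]}.
\]
The cocycle condition gives $da+a\cup a=0$. Define an automorphism $\Theta$ of $C\otimes\mathcal O$ by
\[
(\Theta x)[v_0\dots v_k]=(1+a[v_0v_k])\,x[v_0\dots v_k],
\]
where $a[v_0v_0]=0$. Evaluation on simplices shows that $\Theta$ is multiplicative and that $(d+[a,\cdot\,])\Theta=\Theta d$. So the algebra $C\otimes\mathcal O$ twisted by $a$ has cohomology ring $H^*(L;\mathcal O)$. Moreover $\Theta\alpha_i=(1+t_i)\partial_ia$.

Put $b=\sum_k\mathfrak f_k(a,\dots,a)\in H^1\otimes\mathfrak n$. It solves the Maurer--Cartan equation in $H$. Inserting $a$ and $b$ in all possible ways gives a homomorphism $\mathfrak f^a$ from the twisted algebra to $(H\otimes\mathcal O,\m^b)$. The operators $\m^b_k$ are again cyclic. The map $\mathfrak f_1^a$ is a map of bounded complexes of finite free $\mathcal O$-modules which is a quasi-isomorphism modulo $\mathfrak n$, so it is a quasi-isomorphism. The cohomology of $\m_1^b$ therefore has rank $\dim H$, which forces $\m_1^b=0$. Thus $\mathfrak f_1^a\Theta$ induces an isomorphism
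\[
\Phi:H^*(L;\mathcal O)\to H\otimes\mathcal O
\]
carrying $\m_2$ to $\m_2^b$. By the Leibniz rule $\mathfrak f_1^a(\partial_ia)=\partial_ib$, so $\Phi[\alpha_i]=(1+t_i)\partial_ib$.

For $x,y\in H^1(L;\mathcal O)$, cyclic symmetry gives
\begin{equation}\label{conformal}
\langle\Phi x,\Phi y\rangle=\langle\m_2^b(\Phi1,\Phi x),\Phi y\rangle=\langle\m_2^b(\Phi x,\Phi y),\Phi1\rangle=f\int_Lx\cup y,
\end{equation}
where $f\in\mathcal O$ does not depend on $x,y$. Nondegeneracy of the pairing gives $f(0)\ne0$. Reducing \eqref{conformal} modulo $\mathfrak n$ shows that the pairing on $H^1$ is alternating, also when $p=2$. Let $(\varpi_{cc'})$ be its matrix in a basis of $H^1$, and let $b^c\in\mathcal O$ be the coordinates of $b$. Taking $x=[\alpha_i]$ and $y=[\alpha_j]$ in \eqref{conformal}, we obtain the identity of formal $2$-forms
\begin{equation}\label{exact}
\sum_{c<c'}\varpi_{cc'}\,db^c\wedge db^{c'}=f\,\Xi,\qquad \Xi=\sum_{l=1}^g\frac{dt_{2l-1}}{1+t_{2l-1}}\wedge\frac{dt_{2l}}{1+t_{2l}}.
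\end{equation}
The left side is exact, since the $\varpi_{cc'}$ are constants. In particular $df\wedge\Xi=0$.

Given $i$, choose $l$ with $i\notin\{2l-1,2l\}$, which is possible because $g\ge2$. The coefficient of $dt_i\wedge dt_{2l-1}\wedge dt_{2l}$ in $df\wedge\Xi$ shows that $\partial_if=0$. Hence $f\in\Bbbk[[t_1^p,\dots,t_{2g}^p]]$. The coefficient of $t_1^{p-1}t_2^{p-1}\,dt_1\wedge dt_2$ in $f\,\Xi$ is therefore $(-1)^{2(p-1)}f(0)=f(0)\ne0$. In an exact form this coefficient vanishes, because $\partial_1t_1^p=\partial_2t_2^p=0$. This contradicts \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rings}]
If $\Q\subset R$, extend scalars in Theorem \ref{main1}. Otherwise some prime $p$ is not invertible in $R$, so $R$ maps to a field $\Bbbk$ of characteristic $p$. Suppose the structure exists over $R$. Its energy zero part is cyclic and has an $A_\infty$ quasi-isomorphism to the simplicial cochain algebra of $L$ over $R$. Both are bounded complexes of finite free $R$-modules, so the map remains a quasi-isomorphism over $\Bbbk$. The Poincar\'e pairing remains nondegenerate. This contradicts Theorem \ref{main2}.
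\end{proof}

\begin{thebibliography}{AFOOO}

\bibitem[AFOOO]{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem[CL]{CL} C.-H. Cho and S. Lee, \emph{Notes on Kontsevich--Soibelman's theorem about cyclic $A_\infty$-algebras}, arXiv:1002.3653.

\bibitem[dR]{dR} G. de Rham, \emph{Differentiable manifolds}, Springer, 1984.

\bibitem[F1]{F1} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590; arXiv:0907.4219.

\bibitem[F2]{F2} K. Fukaya, \emph{Counting pseudo-holomorphic discs in Calabi--Yau 3 fold}, Tohoku Math. J. 63 (2011), 697--727; arXiv:0908.0148.

\bibitem[FOOO1]{FOOO1} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.

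\bibitem[FOOO2]{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian Floer theory over integers: spherically positive symplectic manifolds}, arXiv:1105.5124.

\bibitem[Gu]{Gu} V. K. A. M. Gugenheim, \emph{On Chen's iterated integrals}, Illinois J. Math. 21 (1977), 703--715.

\bibitem[Ha]{Ha} S. Haney, \emph{Infinity inner products and open Gromov--Witten invariants}, arXiv:2406.08693.

\bibitem[HH]{HH} A. Hirschi and K. Hugtenburg, \emph{Open Gromov--Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem[Ia]{Ia} V. Iacovino, \emph{Open Gromov--Witten theory on Calabi--Yau three-folds I}, arXiv:0907.5225.

\bibitem[Ka]{Ka} H. Kajiura, \emph{Noncommutative homotopy algebras associated with open strings}, Rev. Math. Phys. 19 (2007), 1--99.

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, in: Homological mirror symmetry, Lecture Notes in Physics 757, Springer, 2009, 153--219.

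\bibitem[LS]{LS} L. Lambe and J. Stasheff, \emph{Applications of perturbation theory to iterated fibrations}, Manuscripta Math. 58 (1987), 363--376.

\bibitem[PQ]{PQ} A. P\'al and G. Quick, \emph{On the completed group algebra and formality for pro-$p$ groups}, arXiv:2612.15091.

\bibitem[Ra]{Ra} M. Rabah, \emph{Fukaya algebra over $\Z$}, arXiv:2411.14657.

\bibitem[ST]{ST} J. Solomon and S. Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov--Witten axioms}, J. Symplectic Geom. 20 (2022), 927--994.

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem[Yu]{Yu} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror construction}, arXiv:2003.06106.

\end{thebibliography}

\end{document}
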